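# Clifford iterative qubit coupled cluster with proven convergence and near-optimal cost at weak coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum algorithms for ground-state energy estimation need an input state that overlaps well with the target and is cheap both to find and to prepare. The Clifford variant of iterative qubit coupled cluster (iQCC) generates such states classically, but its convergence has only been observed numerically, and its Hamiltonian grows exponentially with the number of iterations. We resolve both issues for $n$ qubits or fermionic modes whose interaction strength per site, $\lambda$, is below a fixed fraction of the mean-field gap $\Delta$. The connectivity is arbitrary, and the reference state may have exponentially small overlap with the ground state. We prove that the original algorithm has energy error $O(n^2\lambda^2/(\Delta m))$ after $m$ iterations. We then introduce a stochastic variant that reaches fidelity $1-\epsilon$ with $O(K)$ Pauli rotations and $O(K)$ stored terms, where $K=n^2\lambda^2/(\epsilon\Delta^2)+n\log n$. Its classical running time is nearly linear in $K$ and in the input size. A lower bound shows that the gate count for qubit Hamiltonians is optimal in the worst case, up to a logarithmic factor. All results are analytical.

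## 1 Introduction

The cost of phase estimation depends on the overlap of its input with the ground state. For a Hartree-Fock input, this overlap typically decays exponentially with system size, even when the correlation is weak [1]. A useful preparation method must repair the overlap with a short circuit that is inexpensive to find.

The iQCC method [2] builds a circuit from Pauli rotations and folds each rotation into the Hamiltonian. Brown et al. [3] observed that the best rotation and its angle can be obtained from Clifford circuits alone, which makes the procedure classical. They demonstrated it on up to 40 qubits and identified the growth of the folded Hamiltonian as its main obstacle. Later work reached 200 qubits by parallelization and truncation [4] and developed related iterations [5–7]. ADAPT-VMPE [5] has polynomial cost per iteration, but its truncation guarantee concerns unstructured circuits, and its overlaps are established numerically. Random resampling caps the memory of Pauli propagation, with a variance that can grow exponentially with depth [8]. Convergence rates for related descent methods have been proved under an assumed gradient inequality [9], or once the total energy error is below the gap [10].

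Rigorous algorithms at weak coupling have come mostly from series expansions. They give polynomial time for spin systems of bounded degree [11, 12]. Sampling extends this to long-range partition functions, for weakly interacting fermions at fixed temperature [13] and for spins at high temperature [14]. These algorithms output numbers and do not construct a circuit. For weakly correlated molecules, Leimkuhler et al. [15] bound the cost of a quantum algorithm, and point out that no comparable bound in system size and precision is available for classical coupled cluster.

We give end-to-end guarantees for Clifford iQCC at weak coupling. To our knowledge, they are the first for a classical method of this adaptive family, and the first nearly matching gate bounds for this class of Hamiltonians. Section 2 defines the class. Section 3 shows that folding never increases a suitable potential, and Section 4 uses this to control the number of terms. The three theorems are in Section 5.

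## 2 Qubit Coupled Cluster at Weak Coupling

We refer to qubits and fermionic modes alike as *sites*. A basis state $|x\rangle$ is labelled by its set $x\subseteq\{1,\dots,n\}$ of excited sites, and $|0\rangle$ is the reference state. For a molecule, the excited sites are the particles and holes relative to Hartree-Fock. Let $\hat n_i$ be the excitation number of site $i$, and $Z_i=1-2\hat n_i$.

A *word* is a Pauli word for qubits, and a Hermitian product of an even number of Majorana operators for fermions. Its support $S(P)$ is the set of sites it involves, counted before any fermion-to-qubit mapping. Its flip set $f(P)\subseteq S(P)$ is the set of sites whose occupation it changes. Any two words commute or anticommute, and words with disjoint supports commute.

As in Ref. [3], the Hamiltonian is real, so it contains only real words. We write

$$H=c+H_0+V,\qquad H_0=\sum_i\Delta_i\hat n_i,\qquad V=\sum_{P\ne I}v_PP,\tag{1}$$

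where $c$ is a constant and $\Delta_i\ge\Delta>0$. The coupling is measured by the norms

$$\Lambda_z(V)=\max_i\sum_{P:\,i\in S(P)}|v_P|\,z^{|S(P)|}.\tag{2}$$

If all supports have size at most $k$, then $\Lambda_z$ is at most $z^k$ times the largest total coupling of one site. A site may interact with all others, and $\|V\|$ may be of order $n$.

For a nonempty set $x$, define

$$E=\langle0|H|0\rangle,\quad r_x=\langle x|H|0\rangle,\quad d_x=\langle x|H|x\rangle-E,\quad D_x=\sum_{i\in x}\Delta_i .$$

If $\Lambda_2(V)\le A$, these definitions give

$$\sum_{x\ni i}|r_x|2^{|x|}\le A,\qquad |r_x|\le A/2,\qquad |d_x-D_x|\le A|x|.\tag{3}$$

The direct interaction set (DIS) [2] consists of the imaginary words whose flip set $x$ has $r_x\neq0$. All members with the same $x$ give the same minimized energy. We break this tie by choosing a generator supported exactly on $x$.

For qubits, let $G_x$ be $-iY$ on one site of $x$ and $X$ on the others. For fermions, $|x|$ is even, and we take the product of $a_i+a_i^\dagger$ over $i\in x$. If this product is symmetric, we replace one factor by $a_i^\dagger-a_i$. In both cases $G_x$ is real and antisymmetric with $G_x^2=-1$, and we fix its sign so that $G_x|0\rangle=|x\rangle$.

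Folding the rotation $U=e^{\phi G_x/2}$ replaces $H$ by $U^THU$. A word $P$ is unchanged if it commutes with $G_x$, and otherwise becomes $\cos\phi\,P+\sin\phi\,PG_x$. We keep $c$ and $H_0$ fixed, so folding adds two kinds of terms to $V$:

$$\text{field terms:}\quad \tfrac12\Delta_i(1-\cos\phi)Z_i,\qquad-\tfrac12\Delta_i\sin\phi\,Z_iG_x\qquad(i\in x),\tag{4}$$

$$\text{children:}\quad(\cos\phi-1)\,vP,\qquad\sin\phi\,vPG_x\qquad(vP\text{ anticommutes with }G_x).\tag{5}$$

The field terms add $\frac12D_x\sin\phi$ to $r_x$ and do not change any other $r_y$.

## 3 Clifford-iQCC with Exact Folding

### 3.1 Algorithm overview

The energy after one rotation is

$$E(\phi)=E+\tfrac12d_x(1-\cos\phi)+r_x\sin\phi .$$

The algorithm of Ref. [3] reconstructs this curve from Clifford evaluations and minimizes it by Rotosolve [16]. For $d_x>0$, the optimal angle and the energy gain are given by

$$\tan\phi=-\frac{2r_x}{d_x},\quad|\phi|<\frac\pi2,\qquad\delta_x=\frac{\sqrt{d_x^2+4r_x^2}-d_x}{2}\ge\frac{r_x^2}{d_x+|r_x|}.\tag{6}$$

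The new value of $r_x$ equals $dE/d\phi$ at this angle, so it is zero. Each iteration selects the set with the largest gain and folds its rotation. If the DIS is empty, we take the rotation to be the identity. After $m$ iterations the prepared state is $\mathcal U_m|0\rangle$, with $\mathcal U_m=U_0U_1\cdots U_{m-1}$.

### 3.2 Growth of the folded Hamiltonian

We regard $V$ as a list of terms, in which a word may appear several times. Each site receives a weight $z_i$, and we set $w(S)=\prod_{i\in S}z_i$. The *mass* of a term $vP$ is $|v|\,w(S(P))$. Let $A_i$ be the total mass of the terms whose support contains $i$, and define

$$R_i=\sum_{y\ni i}|r_y|\,w(y),\qquad\Phi_i=A_i+3R_i .$$

When all weights are at least $z\ge1$, we have $R_i\le A_i$ and $\Lambda_z(V)\le\max_iA_i$. Merging equal words does not increase $\Phi_i$.

For a step with set $x$ and angle $\phi$, put

$$p=|r_x|\,w(x),\qquad t=|\sin\phi|+1-\cos\phi,\qquad u=t\,w(x).$$

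After the step we lower the weights on $x$ only:

$$z_j\leftarrow(1-8u)z_j\qquad(j\in x).\tag{7}$$

This lowering pays for the children. It is a site-by-site version of the shrinking decay rate used in KAM-type block diagonalization [17]. Charging each step to the residual it removes follows the analysis of the push method for PageRank [18].

We allow two types of step:

- **(a)** The angle is that of Eq. 6, and all terms in Eqs. 4 and 5 are added.
- **(b)** The angle is $\phi=-\arcsin(2r_x/D_x)$. The field terms are added, and the children are either added or replaced by any other list of terms.

Let $\bar Y_i$ be the total mass of the exact children whose support contains $i$. Let $Y_i$ be the same quantity for the list actually added in their place. Both use the weights before the step.

**Lemma 1.** *Suppose that all $z_i\ge2$ and $A:=\max_iA_i\le\Delta/48$. A step of either type satisfies $u|x|\le3p/\Delta\le1/16$. The children of a term have total mass at most $u$ times its own. For every site $i$, the new potential obeys*

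$$\Phi_i'+p\,\mathbf 1_{i\in x}\le\Phi_i+4Y_i-8\bar Y_i.\tag{8}$$

*Proof.* By Eq. 3, $d_x\ge\frac{47}{48}D_x$ and $|r_x|\le\Delta/96$. Both angles therefore satisfy

$$|\sin\phi|\le\tfrac{48}{47}\cdot\frac{2|r_x|}{D_x}\le\tfrac1{47}.$$

Since $1-\cos\phi\le\sin^2\phi$, it follows that $tD_x\le3|r_x|$. Using $D_x\ge|x|\Delta$ and $p\le A$ gives $u|x|\le3p/\Delta\le1/16$. In particular, the new weights are at least 1.

A child of $vP$ is supported in $S(P)\cup x$. The two children thus have total mass at most $t|v|w(S(P))w(x)$, which is $u$ times the mass of $vP$.

Let $M_i$ be the total mass of the terms that contain $i$ and anticommute with $G_x$. Every anticommuting term meets $x$. If $i\notin x$, a child contains $i$ only when its parent does. Hence

$$\bar Y_i\le uM_i\quad(i\notin x),\qquad\bar Y_i\le u|x|A\le\frac{3pA}{\Delta}\le\frac p{16}\quad(i\in x).\tag{9}$$

The field terms are supported in $x$ and have total mass at most $\frac12tD_xw(x)\le\frac32p$. By Eq. 7, each old anticommuting term loses at least a fraction $8u$ of its mass, and no term gains mass. Therefore

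$$A_i'\le A_i+\tfrac32p\,\mathbf 1_{i\in x}+Y_i-8uM_i .$$

In type (a), the new $r_x$ is zero. In type (b), the field terms cancel the old $r_x$. In either case, every new $|r_y|$ is at most $|r_y|\mathbf 1_{y\ne x}$ plus the absolute coefficients of the added non-field terms with flip set $y$. A flip set is contained in the support, so

$$R_i'\le R_i-p\,\mathbf 1_{i\in x}+Y_i .$$

Together, these bounds give $\Phi_i'\le\Phi_i-\frac32p\,\mathbf 1_{i\in x}+4Y_i-8uM_i$. Equation 8 now follows from Eq. 9. ∎

Let $b_i$ be the sum of $p$ over the steps so far whose set contains $i$. If all weights start at $z$, then Eq. 7 and $u\le3p/\Delta$ give

$$z_i\ge z\,(1-24\,b_i/\Delta).\tag{10}$$

### 3.3 A certified perturbative correction

Ref. [3] estimates the remaining error by an Epstein-Nesbet sum over the DIS. With a prefactor depending on $|x|$, a sum of the same kind is a rigorous bound. Define

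$$\Gamma=\sum_{x\neq\emptyset}\frac{4|x|(|x|+1)\,r_x^2}{\max_{i\in x}\Delta_i}.$$

**Lemma 2.** *If $\Lambda_2(V)\le A\le\Delta/48$, then*

$$H\ge E-\Gamma+\tfrac12H_0,\tag{11}$$

$$\Gamma\le\frac{5nA}{\sqrt\Delta}\max_x\frac{|r_x|}{\sqrt{D_x}},\qquad\Gamma\le\frac{4nA}{\Delta}\max_x|r_x|.\tag{12}$$

The proof is in Appendix A. Let $E_{\rm gs}\le E_{\rm ex}$ be the two lowest eigenvalues of $H$, with multiplicity, and let $\psi$ be a normalized ground state. The min-max principle, together with Eq. 11 evaluated in $\psi$, gives

$$E-\Gamma\le E_{\rm gs}\le E,\qquad E_{\rm ex}\ge E-\Gamma+\frac\Delta2,\qquad1-|\langle0|\psi\rangle|^2\le\frac{2\Gamma}\Delta.\tag{13}$$

## 4 Optimization for Large Systems

### 4.1 Stochastic folding

Lemma 1 controls the mass of the Hamiltonian but not its number of terms. Deleting small terms can bias the result, because many of them may add coherently. We round them at random instead, as in determinant-space and coupled cluster Monte Carlo [19, 20] and in randomized Pauli propagation [8].

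Given $\lambda\ge\Lambda_4(V)$ and a target infidelity $0<\epsilon\le1$, set

$$\tau=\min\left\{\frac{\epsilon\Delta^2}{10^4\,n\lambda},\ \frac{\lambda}{2\ln(100n)}\right\},\qquad K=\frac{n\lambda}\tau,\qquad L=\lceil\log_3(2K)\rceil.\tag{14}$$

Two operations act on a term of mass $\mu$:

- To *split* it is to divide it into $\lceil\mu/\tau\rceil$ equal pieces.
- To *round* it, when $\mu\le\tau$, is to discard it if its support has more than $L$ sites. Otherwise it is multiplied by $\tau/\mu$ and stored with probability $\mu/\tau$, and discarded with the remaining probability.

All roundings are independent given the past.

**Algorithm 1 (stochastic Clifford iQCC).**

1. Set all $z_i=4$. Split every term of $V$ and round the pieces.
2. While the stored Hamiltonian has a set $x$ with $|r_x|\ge\tau$:
   1. Choose such a set and put $\phi=-\arcsin(2r_x/D_x)$.
   2. Round the children of the terms stored before this iteration.
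   3. Split the field terms and store all their pieces.
   4. Update the weights by Eq. 7 and record $U=e^{\phi G_x/2}$.
3. Return the recorded circuit and the value $E$ of the stored Hamiltonian.

Stored terms are never changed or merged. Under the hypotheses of Lemma 1, each has mass at most $\tau$, so each child has mass at most $u\tau$ and can be rounded. By induction, all stored supports and all selected sets have at most $L$ sites. Only products of words and their matrix elements between basis states are needed, so the method retains its Clifford character.

### 4.2 Efficient generation of terms

For each site $i$ we keep an array of the stored terms containing $i$. We also keep $E$, a balanced search tree of the values $r_y$, and the collection of sets with $|r_y|\ge\tau$. Inserting a term changes either $E$ or one $r_y$.

The children need not be enumerated. Since each is kept with probability at most $u$, we first mark each pair (stored term, type of child) with probability $u$. A marked pair that gives an eligible child of mass $\mu$ is then accepted with probability $\mu/(u\tau)$.

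The marks are found by geometrically distributed jumps along the arrays of the sites in $x$. To avoid duplicates, a mark is used only when it is found in the array of the smallest site of $S(P)\cap x$. This produces exactly the distribution specified in Algorithm 1.

## 5 Results

### 5.1 Computational details

We count arithmetic operations, elementary functions and uniform random numbers at unit cost. The input size is $|V|=n+\sum_P|S(P)|$, summed over the nonzero terms. The notation $\tilde O$ hides powers of $\log K$. A run of Algorithm 1 is abandoned, and counted as a failure, if a step is undefined or the stated operation budget is exceeded.

### 5.2 Results for exact folding

**Theorem 1.** *Let $\Lambda_3(V)\le\lambda\le\Delta/300$. Then $H$ has a unique ground state $\psi$ and a gap of at least $\Delta/2$. For any sequence of sets with Rotosolve angles, the folded interactions satisfy $\Lambda_2(V_m)\le4\lambda$ for all $m$. If the set with the largest gain is always selected, as in Ref. [3], then for all $m\geq 1$*

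$$E_m-E_{\rm gs}\le\frac{420\,n^2\lambda^2}{\Delta\,m},\qquad1-|\langle\psi|\mathcal U_m|0\rangle|^2\le\frac{840\,n^2\lambda^2}{\Delta^2\,m}.$$

*Proof.* Start with all weights equal to 3, so that $\Phi_i\le4\lambda$. We show by induction that $\Phi_i+b_i\le4\lambda$. This bound implies $A_i\le\Delta/75$. By Eq. 10, it also implies $z_i\ge3(1-96/300)>2$. Lemma 1 therefore applies with $Y_i=\bar Y_i$, and Eq. 8 preserves the bound. Thus $\Lambda_2(V_m)\le4\lambda$.

Now take the greedy selection rule. Put $e_m=E_m-E_{\rm gs}$ and $C=420n^2\lambda^2/\Delta$. Equation 3 gives $d_x+|r_x|\le1.05D_x$. By Eq. 6, the selected gain is therefore at least $\max_xr_x^2/(1.05D_x)$. Equations 12 and 13, with $A=4\lambda$, yield

$$e_m^2\le\Gamma_m^2\le C\,(e_m-e_{m+1}).\tag{15}$$

As in the usual analysis of greedy approximation [21], this gives $1/e_{m+1}\ge1/e_m+1/C$ whenever $e_{m+1}>0$. Hence $e_m\le C/m$.

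Equation 15 also shows that $\Gamma_m\to0$. Folding preserves the spectrum, so Eq. 13 gives $E_{\rm ex}-E_{\rm gs}\ge\Delta/2$. The infidelity is then at most $2e_m/\Delta$. ∎

Equation 15 also justifies the stopping rule of Ref. [3]. If an iteration gains only $\delta$, the remaining energy error is at most $21n\lambda\sqrt{\delta/\Delta}$.

### 5.3 Results for stochastic folding

**Theorem 2.** *Let $\Lambda_4(V)\le\lambda\le\Delta/3000$, let $0<\epsilon\le1$, and take*

$$K=\max\left\{\frac{10^4n^2\lambda^2}{\epsilon\Delta^2},\ 2n\ln(100n)\right\}$$

*as in Eq. 14. With probability at least $9/10$, Algorithm 1 has all of the following properties:*

1. *It stores $O(K)$ terms and uses $\tilde O(|V|+K)$ operations.*
2. *Its circuit $\mathcal U$ consists of rotations whose sets satisfy $\sum_s|x_s|\le4K$.*
3. *The fidelity satisfies $|\langle\psi|\mathcal U|0\rangle|^2\ge1-\epsilon$.*
4. *The returned energy is within $\Delta\sqrt\epsilon$ of $E_{\rm gs}$.*

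*Proof.* Let $\tilde H_m$ be the stored Hamiltonian after $m$ iterations, and set $\Psi_i=\Phi_i+b_i$. Let $T$ be the first $m$ at which the loop ends or some $\Psi_i$ exceeds $10\lambda$. We analyze the process up to $T$. Before $T$ we have $A_i\le10\lambda\le\Delta/300$, and $z_i\ge3$ by Eq. 10. Lemma 1 therefore applies to every step.

*Deterministic bounds.* For $i\in x$ we have $p\le\Phi_i$, so $b_i\le10\lambda$ holds even at time $T$. Consequently

$$\sum_s|x_s|\,p_s=\sum_ib_i\le10n\lambda.\tag{16}$$

The selection rule gives $p_s\ge3^{|x_s|}\tau\ge3|x_s|\tau$. Hence $\sum_s|x_s|\le4K$, and in particular $T\le4K$.

The children of one step have total mass at most $u|x|A\le30p\lambda/\Delta\le p/100$. The input has mass at most $n\lambda$. Therefore

$$\text{the total mass submitted to rounding is at most }2n\lambda.\tag{17}$$

*Stability of the stored Hamiltonian.* Treat the rounding of the input as step 0, with masses $Y_i^{(0)}$ and $\bar Y_i^{(0)}\le\lambda$. Since $\Phi_i\le4A_i$, summing Eq. 8 gives

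$$\Psi_i(m)\le8\lambda+4\Sigma_i(m),\qquad\Sigma_i(m)=\sum_{s=0}^m\left(Y_i^{(s)}-2\bar Y_i^{(s)}\right).$$

Given the past, $Y_i^{(s)}/\tau$ is a sum of independent Bernoulli variables whose means sum to at most $\bar Y_i^{(s)}/\tau$. The conditional expectation of $\exp(Y_i^{(s)}/\tau)$ is thus at most $\exp((e-1)\bar Y_i^{(s)}/\tau)$. It follows that $\exp(\Sigma_i/\tau)$, stopped at $T$, is a nonnegative supermartingale of mean at most 1.

By the maximal inequality for such supermartingales, the probability that any $\Sigma_i$ reaches $\lambda/2$ is at most $ne^{-\lambda/(2\tau)}\le1/100$. Outside this event, all $\Psi_i$ remain at most $10\lambda$, and the loop ends normally at $T$.

*Accumulated rounding error.* Define the errors $X_s$ by $\tilde H_0=H+X_0$ and $\tilde H_{m+1}=U_m^T\tilde H_mU_m+X_{m+1}$. Then

$$\tilde H_m=\mathcal U_m^T(H+W_m)\,\mathcal U_m,\qquad W_m=\sum_{s=0}^m\mathcal U_sX_s\,\mathcal U_s^T .$$

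The circuit $\mathcal U_s$ is determined before $X_s$ is drawn. By Eq. 17, the terms discarded for their support size contribute operator norm at most $3^{-L}\cdot2n\lambda\le\tau$.

Every other rounding adds a word with a centered random coefficient of variance at most $\tau\mu$, where $\mu$ is the submitted mass. The corresponding part of $W_m\psi$ is therefore a vector-valued martingale. Its increments are orthogonal, so by Eq. 17 its final second moment is at most $2\tau n\lambda$. Doob's maximal inequality shows that, except with probability $1/50$,

$$\max_{m\le T}\|W_m\psi\|\le10\sqrt{\tau n\lambda}+\tau\le\omega:=0.11\,\Delta\sqrt\epsilon.\tag{18}$$

*Effect on the ground state.* The operator norm of $W_m$ need not be small, so we use a continuity argument. Let $W$ move along the polygonal path $0,W_0,W_1,\dots,W_T$. By convexity, $\|W\psi\|\le\omega$ along the whole path.

After conjugation by $\mathcal U_{m+1}$, the segment from $H+W_m$ to $H+W_{m+1}$ joins $U_m^T\tilde H_mU_m$ to $\tilde H_{m+1}$. Both ends have the form of Eq. 1 with $\Lambda_3\le10\lambda$. For the first end, this is Lemma 1 with exact children. For the second, it is the stability bound above. The same holds for the initial segment from $H$ to $\tilde H_0$. Since $\Lambda_3$ is convex, Theorem 1 shows that $H+W$ has a unique ground state and a gap of at least $\Delta/2$ along the entire path.

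Because $\|(H+W-E_{\rm gs})\psi\|\le\omega$, some eigenvalue of $H+W$ lies within $\omega$ of $E_{\rm gs}$. The lowest eigenvalue is thus at most $E_{\rm gs}+\omega$. It also avoids the interval

$$(E_{\rm gs}+\omega-\Delta/2,\ E_{\rm gs}-\omega),$$

since otherwise the gap would leave no eigenvalue within $\omega$ of $E_{\rm gs}$. This interval is nonempty because $\omega<\Delta/4$. The lowest eigenvalue is continuous and starts at $E_{\rm gs}$, so it stays within $\omega$ of $E_{\rm gs}$.

All other eigenvalues therefore exceed $E_{\rm gs}+\Delta/4$. It follows that $\psi$ is within trace distance $4\omega/\Delta$ of the ground state of $H+W_T$.

At termination, all $|r_x|<\tau$. Equation 12 gives $\Gamma\le40n\lambda\tau/\Delta\le0.004\,\epsilon\Delta$ for $\tilde H_T$. By Eq. 13 and the triangle inequality, the trace distance between $\psi$ and $\mathcal U_T|0\rangle$ is at most

$$\frac{4\omega}\Delta+\sqrt{\frac{2\Gamma}\Delta}\le(0.44+0.09)\sqrt\epsilon<\sqrt\epsilon .$$

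The energy error is at most $\omega+\Gamma\le\Delta\sqrt\epsilon$.

*Cost.* By Eq. 17, rounding stores at most $2K$ terms in expectation. A step stores at most $2|x|+3p/(2\tau)\le3p/\tau$ field pieces, which by Eq. 16 total at most $30K$. The expected final length of all site arrays together is therefore at most $32KL$.

A step produces, in expectation, $2u$ marks per entry of each array it visits. For each site, the values of $u$ over the steps that visit it sum to at most $3b_i/\Delta\le1/100$. The expected total number of marks is thus $O(KL)$.

Each mark and each insertion costs a polynomial in $L$ and $\log K$. Starting the array scans costs $O(\sum_s|x_s|)$, and processing the input costs $\tilde O(|V|+K)$. By Markov's inequality, the storage and the running time each exceed 50 times their expected bound with probability at most $1/50$. The total failure probability is at most $0.07$. ∎

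For qubits, a rotation on $x$ compiles to $O(|x|)$ one- and two-qubit gates, so the circuit has $O(K)$ gates. For fermions, the Bravyi-Kitaev mapping [22] gives $O(K\log n)$ gates. Choosing $\epsilon=(\eta/\Delta)^2$ estimates the total ground-state energy to error $\eta\le\Delta$ in

$$\tilde O\!\left(|V|+n^2\lambda^2/\eta^2\right)$$

classical operations.

### 5.4 Optimality of the circuit size

**Theorem 3.** *For each $k\ge2$ there are constants $c_k,C_k,\epsilon_k>0$ with the following property. Let $0<\lambda\le\Delta/3000$ and $0<\epsilon\le\epsilon_k$, and suppose that $K_0=n^2\lambda^2/(\epsilon\Delta^2)$ satisfies $C_kn\le K_0\le n^k$. Then there is a $k$-local qubit Hamiltonian of the form of Eq. 1, with $\Lambda_4(V)\le\lambda$, whose ground state requires at least*

$$\frac{c_kK_0}{\log(n/\epsilon)}$$

*one- and two-qubit gates to prepare with fidelity $1-\epsilon$. This holds for arbitrary gates and any number of ancillas initialized to zero.*

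The proof is in Appendix B. When $K_0\ge n\log n$, Theorems 2 and 3 differ by a single logarithmic factor. In that range, the classical running time is also nearly linear in the input size plus the smallest possible worst-case output size.

## 6 Discussion

The guarantees hold in a regime where the reference state is a poor input for phase estimation. For example, with $\Delta_i=\Delta$ and $V=\frac\lambda4\sum_iX_i$, its fidelity is $e^{-\Theta(n\lambda^2/\Delta^2)}$. Theorem 1 requires neither a good initial overlap nor a total energy error below the gap. The gradient inequality that drives convergence, Eq. 15, is derived from the coefficients of the input.

Stability of the gap under weak perturbations is well known [17, 23, 24], and we claim no novelty for that part of Theorem 1. Those works use block diagonalizations or flows chosen for the proof. Lemma 1 instead covers single Pauli rotations in an arbitrary adaptive order. The same lemma bounds the total mass that is ever rounded, which prevents the exponential variance of general Pauli sampling [8].

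Theorem 2 gives a bound of the form sought in Ref. [15], for a unitary and stochastic coupled cluster method. Our hypothesis is stronger than their gap along an adiabatic path, so this does not rule out the quantum speedup they discuss. Ref. [13] also allows a more general free Hamiltonian than Eq. 1. On short-range lattices, quasi-adiabatic continuation [25] can give smaller circuits than ours. The optimality in Theorem 3 concerns unrestricted connectivity.

The coupling thresholds are small and have not been optimized. We do not claim that the molecules studied in Refs. [3–5] satisfy them, and the results do not cover strong correlation. No numerical experiments were performed.

## 7 Conclusion

At weak coupling, the original Clifford iQCC algorithm converges to the ground state with error $O(1/m)$, and the weighted norm of its folded interaction stays bounded for all iterations. Stochastic folding removes the exponential growth in the number of terms. It yields a classical algorithm whose circuits are nearly optimal in the worst case, and whose running time is nearly linear in the input size and the circuit bound.

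Natural next steps are to enlarge the coupling threshold, to treat entangled stabilizer references with non-product mean-field Hamiltonians, and to find a deterministic version with the same cost.

## Appendix A: Proof of the energy certificate

Write $\hat N_S=\sum_{i\in S}\hat n_i$ and $\hat N=\sum_i\hat n_i$. Let $a_i^\dagger$ be the raising operator of site $i$. Let $T_x$ be the product of these operators over $x$, with its sign chosen so that $T_x|0\rangle=|x\rangle$.

*Terms that annihilate the reference.* We bound these relative to $H_0$, as is standard in stability proofs [23]. For a word $P$ with flip set $f$, define

$$O_P=\begin{cases}P-\langle0|P|0\rangle,&f=\emptyset,\\[2pt]P-\langle f|P|0\rangle\,(T_f+T_f^\dagger),&f\ne\emptyset.\end{cases}$$

This operator is Hermitian, has norm at most 2, and annihilates $|0\rangle$. It commutes with raising operators outside $S(P)$, so it annihilates every basis state with no excitation in $S(P)$. Thus $\pm O_P\le2\hat N_{S(P)}$. Since the coefficients at one site have absolute sum at most $A/2$,

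$$H\ge E+H_0-A\hat N+\sum_xr_x(T_x+T_x^\dagger).\tag{19}$$

*Terms that excite the reference.* For each $x$, choose a site $i(x)\in x$ with the largest $\Delta_i$, and factor $T_x=a_{i(x)}^\dagger T_x'$. Let $\mathcal X_{i\ell}$ be the family of sets with $i(x)=i$ and $|x|=\ell$. Put

$$B_{i\ell}=\sum_{x\in\mathcal X_{i\ell}}r_xT_x',\qquad\eta_\ell=\frac1{4\ell(\ell+1)} .$$

For any unit vector $\chi$, with expectations taken in $\chi$,

$$\langle a_i^\dagger B_{i\ell}+B_{i\ell}^\dagger a_i\rangle\ge-\eta_\ell\Delta_i\langle\hat n_i\rangle-\frac{\|B_{i\ell}\chi\|^2}{\eta_\ell\Delta_i}.\tag{20}$$

Distinct sets $x,y\in\mathcal X_{i\ell}$ have the same size, so there are sites $j\in x\setminus y$ and $h\in y\setminus x$. We have $T_x'=\hat n_jT_x'$ and $T_y'=\hat n_hT_y'$. Moreover, $\hat n_j$ commutes with $T_y'$, and $\hat n_h$ commutes with $T_x'$. Therefore

$$|\langle T_x'\chi|T_y'\chi\rangle|=|\langle T_x'\hat n_h\chi|T_y'\hat n_j\chi\rangle|\le\tfrac12\langle\hat N_x+\hat N_y\rangle .$$

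Equation 3 gives $\sum_{x\in\mathcal X_{i\ell}}|r_x|\le A2^{-\ell}$, and hence

$$\|B_{i\ell}\chi\|^2\le\sum_{x\in\mathcal X_{i\ell}}r_x^2+A2^{-\ell}\sum_{x\in\mathcal X_{i\ell}}|r_x|\langle\hat N_x\rangle .$$

We now sum Eq. 20 over $i$ and $\ell$, using

$$\sum_\ell\eta_\ell\le\tfrac14,\qquad2^{-\ell}/\eta_\ell\le6,\qquad\sum_x|r_x|\hat N_x\le\tfrac A2\hat N .$$

The result is

$$\sum_xr_x(T_x+T_x^\dagger)\ge-\tfrac14H_0-\Gamma-\frac{3A^2}\Delta\hat N .$$

Substituting into Eq. 19 proves Eq. 11, because $A+3A^2/\Delta\le\Delta/4$ and $\Delta\hat N\le H_0$.

*Bounds on $\Gamma$.* Summing Eq. 3 over sites gives $\sum_x|x|2^{|x|}|r_x|\le nA$. The second bound in Eq. 12 follows from $4(\ell+1)2^{-\ell}\le4$ for $\ell\ge1$. The first follows from $\sqrt{D_x}/\Delta_{i(x)}\le\sqrt{|x|/\Delta}$ and $4(\ell+1)\sqrt\ell\,2^{-\ell}\le5$. ∎

## Appendix B: Proof of the gate lower bound

We construct many well-separated ground states and then count circuits, in the manner of Ref. [27]. Set $a=20\sqrt\epsilon$ and $\gamma=(20k^24^k)^{-2}k^{-k}$.

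*The Hamiltonians.* Take $C_k$ large enough that $n\ge k$ and $\gamma K_0\ge2n$. Note that $\gamma K_0\le\binom nk$. Cyclic shifts of the sites partition the $k$-element subsets into orbits of size at most $n$. We can thus choose a union $F$ of orbits whose size $M$ lies between $\gamma K_0/2$ and $\gamma K_0$. Each site belongs to exactly $kM/n$ members of $F$.

For $s\in\{\pm1\}^F$, define

$$H_s=\Delta\hat N+V_s,\qquad V_s=v\sum_{x\in F}s_x\prod_{i\in x}X_i,\qquad v=\frac{ak\Delta}{\sqrt M}.$$

Then $\Lambda_4(V_s)=4^kk^2a\Delta\sqrt M/n\le\lambda$. Let $\psi_s$ be the ground state, which is unique by Theorem 1.

*Approximate ground states.* Put $\chi_s=-V_s|0\rangle/(k\Delta)$, which has norm $a$. Then

$$H_s(|0\rangle+\chi_s)=-\frac{V_s^2|0\rangle}{k\Delta}.$$

In the $X$ basis, $|0\rangle$ is the uniform superposition and $V_s$ is multiplication by a polynomial $q$ of degree $k$ with $\mathbb Eq^2=v^2M$. Bonami's lemma [26] states that $\mathbb Eq^4\le9^k(\mathbb Eq^2)^2$ for a multilinear polynomial of degree at most $k$ in uniform random signs. Hence

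$$\|H_s(|0\rangle+\chi_s)\|\le3^kk\,a^2\Delta .$$

For $H_s$ we have $E=0$ and $\Gamma=4k^3(k+1)a^2\Delta$. If $\epsilon_k$ is small enough, Eq. 13 places all excited eigenvalues above $\Delta/4$. The component of $|0\rangle+\chi_s$ orthogonal to $\psi_s$ then has norm at most $4\cdot3^kka^2$, which is at most $a/10$ for small $\epsilon_k$. The normalized state $\varphi_s\propto|0\rangle+\chi_s$ is therefore within trace distance $a/10$ of $\psi_s$.

*Separation.* By Hoeffding's inequality, a Hamming ball of radius $M/4$ contains at most a fraction $e^{-M/8}$ of all sign vectors. Greedy selection thus gives at least $e^{M/8}$ vectors with pairwise distances $h\ge M/4$. For two of them, with $a\le1$,

$$0\le\langle\varphi_s|\varphi_{s'}\rangle=1-\frac{2a^2h/M}{1+a^2}\le1-\frac{a^2}4 .$$

The states $\varphi_s$ and $\varphi_{s'}$ are at trace distance at least $a/2$. The ground states are therefore at distance at least $0.3a=6\sqrt\epsilon$. States having fidelity $1-\epsilon$ with them are at distance at least $4\sqrt\epsilon$ from each other.

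*Counting.* Suppose that all these ground states can be prepared to that fidelity with at most $g$ gates. Such a circuit touches at most $2g$ ancillas. Replace each gate by an element of a net of $U(4)$ with operator-norm precision $\sqrt\epsilon/g$. This moves the output by at most $\sqrt\epsilon$ in trace distance, so different sign vectors still give different circuits.

The net has $O((g/\sqrt\epsilon)^{16})$ elements, and each gate has at most $(n+2g)^2$ placements. There are thus at most $\exp[O(g\log(ng/\epsilon))]$ such circuits, which forces $g\log(ng/\epsilon)=\Omega(M)$. Either $g\ge M$, or $g<M\le n^k$ and the logarithm is $O(k\log(n/\epsilon))$. In both cases $g\ge c_kK_0/\log(n/\epsilon)$. ∎
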